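\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\nm}[1]{\Vert #1\Vert}
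\newcommand{\ip}[1]{\langle #1\rangle}

\title[Energy estimates for gravity-capillary waves]{A variational proof of the low regularity energy estimates for gravity-capillary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a priori estimate of de Poyferr\'e and Nguyen for gravity-capillary waves, and of their blow-up criterion. The estimate holds in every dimension $d$, over an arbitrary bottom, and for every real Sobolev index $s>3/2+d/2$. We compare the Dirichlet-Neumann operator with the boundary operator of a symmetric coercive form whose coefficients are paraproducts. Powers of the resulting system give energies in which the dispersive terms cancel exactly, and a $K$-functional interpolates between them. No symbol is computed and no symmetrizer is needed. The argument also lowers the H\"older norm required of the surface from $C^{5/2+}$ to $C^{5/2}$.
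\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free surface of an ideal fluid under gravity and surface tension obeys a quasilinear dispersive equation of order $3/2$. Alazard-Burq-Zuily \cite{ABZ1} solved the Cauchy problem in $H^s$ for $s>2+d/2$ by reducing it to
\begin{equation}\label{scalar}
(\partial_t+T_V\cdot\nabla+iT_\gamma)u=f,
\end{equation}
where $\gamma$ is an explicit symbol. De Poyferr\'e-Nguyen \cite{PN} carried out this reduction for $s>3/2+d/2$, with errors that are linear in a H\"older norm of the solution. They deduced an a priori estimate and a blow-up criterion. The former is an input to the Cauchy theories for non-Lipschitz velocities in \cite{PN2,Ai}.

Their proof needs parabolic estimates in Sobolev, Besov and Chemin-Lerner spaces, a factorization of the flattened Laplacian to two orders, a symmetrizer with subprincipal terms, and a weight adapted to $\gamma$. We show that all four can be dispensed with. For an energy estimate it is enough to know that the two operators in the linearized system are symmetric, positive and invertible, and that their material derivatives keep the same order. These properties can be read from a variational formulation.

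\subsection{The Zakharov/Craig-Sulem formulation}
Fix $g\ge0$ and a connected open set $\mathcal O\subset\R^d\times\R$. At time $t$ the surface is $\Sigma_t=\{y=\eta(t,x)\}\subset\mathcal O$, the fluid fills $\Omega_t=\mathcal O\cap\{y<\eta(t,x)\}$, and the bottom is $\Gamma=\partial\Omega_t\setminus\Sigma_t$. No regularity is asked of $\Gamma$, which may be empty. If $\dist(\Sigma_t,\Gamma)>h$, then $\Omega_t$ is connected and contains the strip $\{\eta-h<y<\eta\}$.

The \emph{harmonic extension} of $f\in H^{1/2}(\R^d)$ is the unique minimizer of $\int_{\Omega_t}|\nabla_{x,y}u|^2$ among functions with trace $f$ on $\Sigma_t$. This is the variational solution used in \cite{ABZ1,PN}. Let $\phi$ be the harmonic extension of $\psi$, write $\nabla=\nabla_x$, and set
\[
(V,B)=(\nabla\phi,\partial_y\phi)|_{\Sigma_t},\qquad G(\eta)\psi=B-V\cdot\nabla\eta,\qquad H(\eta)=-\dive\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}.
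\]
By the chain rule,
\begin{equation}\label{BV}
V=\nabla\psi-B\nabla\eta,\qquad B=\frac{G(\eta)\psi+\nabla\eta\cdot\nabla\psi}{1+|\nabla\eta|^2}.
\end{equation}
The gravity-capillary system is
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi=-g\eta-H(\eta)-\tfrac12|\nabla\psi|^2+\tfrac12(1+|\nabla\eta|^2)B^2.
\end{equation}
In view of \eqref{BV}, the second equation is equivalent to Bernoulli's law
\begin{equation}\label{bern}
\beta:=\partial_t\psi-B\partial_t\eta=-g\eta-H(\eta)-\tfrac12(|V|^2+B^2).
\end{equation}

\subsection{Main results}
Put $\cH^s=H^{s+1/2}(\R^d)\times H^s(\R^d)$. Solutions that are bounded in $\cH^s$ are, as usual, taken weakly continuous in time. Following \cite{PN}, let
\begin{gather*}
M_{s,T}=\nm{(\eta,\psi)}_{L^\infty([0,T];\cH^s)},\qquad M_{s,0}=\nm{(\eta,\psi)(0)}_{\cH^s},\\
N_{r,T}=\nm{(\eta,\nabla\psi)}_{L^1([0,T];W^{r+1/2,\infty}\times B^1_{\infty,1})}.
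\end{gather*}
The Besov and Zygmund norms are recalled in the Appendix.

\begin{theo}\label{thm:apriori}
Let $d\ge1$, $h>0$, $r\ge2$ and $s>\frac32+\frac d2$. There is a nondecreasing function $\cF$, depending only on $(d,s,r,h)$ and the fixed constant $g$, with the following property. If $0<T\le1$ and $(\eta,\psi)$ solves \eqref{ww} on $[0,T]$, with $M_{s,T}+N_{r,T}<\infty$ and $\inf_t\dist(\Sigma_t,\Gamma)>h$, then
\[
M_{s,T}\le\cF\big(M_{s,0}+T\cF(M_{s,T})+N_{r,T}\big).
\]
\end{theo}

Now let $\sigma>2+d/2$. By \cite[Theorem 1.1 and Proposition 5.2]{ABZ1}, data in $\cH^\sigma$ with $\dist(\Sigma_0,\Gamma)>0$ generate a unique solution in $C([0,T];\cH^\sigma)$ that stays away from the bottom. The time $T$ is bounded below in terms of the size of the data and their distance to the bottom. Let $[0,T^*)$ be the maximal interval of existence.

\begin{theo}\label{thm:blowup}
If $T^*<\infty$, then for every $\eps>0$,
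\[
\sup_{t<T^*}\Big(\nm{\eta}_{C_*^{2+\eps}}+\nm{\nabla\psi}_{B^0_{\infty,1}}+\frac1{\dist(\Sigma_t,\Gamma)}\Big)
+\int_0^{T^*}\big(\nm{\eta}_{C_*^{5/2}}+\nm{\nabla\psi}_{C_*^1}\big)\,dt=\infty .
\]
The same is true with $(V,B)$ in place of $\nabla\psi$.
\end{theo}

\begin{rema}
\begin{enumerate}
\item[1.] These statements contain Theorems 1.1 and 1.3 of \cite{PN}, which have $r>2$ and $C_*^{5/2+\eps}$, respectively. Both follow from the tame estimate in Proposition \ref{prop:tame}.
\item[2.] That estimate is proved from the classical Schauder estimates and the textbook rules for paraproducts. No earlier result on the Dirichlet-Neumann operator is used. Theorem \ref{thm:blowup} also uses the local theory quoted above and conservation of energy.
\item[3.] We bypass \eqref{scalar} and do not reprove it. We also do not treat the contraction estimate of \cite[Section 5]{PN}, which depends on Strichartz estimates.
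\end{enumerate}
\end{rema}

Several ideas below come from earlier work. The good unknown $\psi-T_B\eta$ is due to Alinhac \cite{Al} and Alazard-M\'etivier \cite{AM}. The smoothing change of variables in divergence form, and the formula for the derivative of $\phi$ with respect to the surface, are used by Lannes \cite{La}. The maximum principle over a general bottom appears in de Poyferr\'e \cite{P}. Energies built from integer powers of the linearized operator are used by Shatah-Zeng \cite{SZ,SZ26} and Ionescu-Pusateri \cite{IP}. The $K$-functional is the classical tool of real interpolation \cite{BL}. The short deductions of the two theorems from the tame estimate follow \cite{PN}, and for Theorem \ref{thm:blowup} go back to \cite{BKM}. Continuation criteria with surface tension in other geometries, for smoother solutions, can be found in \cite{JL,LZ,HLY}.

What we add is the operator $\cG$ of Section \ref{sec:G}, the comparison of $G(\eta)$ with $\cG$ through a divergence-free correction of the flux, and the use of the $K$-functional as an energy for this system. The operator $\cG$ acts on all Sobolev spaces, however rough $\eta$ is. This is why interpolation applies to $\cG$, whereas $G(\eta)$ acts only on a limited range.

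Section \ref{sec:ell} contains the elliptic estimates and the construction of $\cG$. The system is paralinearized in Section \ref{sec:para}, and the theorems are proved in Section \ref{sec:energy}. The Appendix describes the paraproduct $T_a$, a symmetric variant of Bony's with $T_1=1$.

\section{Elliptic estimates and a paradifferential Dirichlet-Neumann operator}\label{sec:ell}

Until the end of Section \ref{sec:lin} we fix $s>\frac32+\frac d2$ and $0<\eps<\min(\frac12,s-\frac32-\frac d2)$. We consider a solution on $I=[0,T]$, bounded in $\cH^s$, with $\dist(\Sigma_t,\Gamma)>h$. Set
\begin{align*}
\cA&=\sup_{t\in I}\big(\nm{\eta}_{C^{2+\eps}}+\nm{\nabla\psi}_{B^0_{\infty,1}}+\nm{\nabla_{x,y}\phi}_{L^2(\Omega_t)}\big),\\
\cB(t)&=1+\nm{\eta}_{C^{5/2}}+\nm{\nabla\psi}_{B^1_{\infty,1}},\qquad M(t)=\nm{(\eta,\psi)}_{\cH^s},
\end{align*}
and assume $\cB\in L^1(I)$. Here $C^\alpha=W^{\alpha,\infty}$. The constants in $\les$ depend on $d,s,\eps,h,g$, on the indices of the spaces involved, and in a nondecreasing way on $\cA$. An operator has \emph{order $m$} if it maps $H^\mu$ to $H^{\mu-m}$ for every $\mu\in\R$, and its \emph{norm} refers to any of these operator norms. Estimates involving $\cB$ are meant for almost every $t$.

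\subsection{H\"older estimates}
We use three classical facts. First, comparing $\phi$ with $e^{z\ip{D}}\psi$, evaluated at $z=y-\eta(x)$ and cut off before depth $h$, gives
\begin{equation}\label{var}
\nm{\nabla_{x,y}\phi}_{L^2(\Omega_t)}+\nm{\phi}_{L^2(\{\eta-h<y<\eta\})}\le C(d,h)(1+\nm{\nabla\eta}_{L^\infty})\nm{\psi}_{H^{1/2}}.
\end{equation}
The second term is bounded by Poincar\'e's inequality on vertical segments.

Second, the harmonic extension $u$ of $f$ satisfies the maximum principle $|u|\le\nm{f}_{L^\infty}$. Indeed, truncating $u$ at $\pm\nm f_{L^\infty}$ does not increase its energy.

Third, let $\omega=\{\eta-\frac{3h}4<y<\eta\}$ and $R=\{|x-x_0|<2,\ \eta-h<y<\eta\}$. If $u\in H^1(R)$ is harmonic with trace $f$ on $\Sigma_t$, then Schauder's estimate \cite[Chapters 6 and 8]{GT} reads
\begin{equation}\label{schauder}
\nm{u}_{C^{2+\eps}(\omega\cap\{|x-x_0|<1\})}\les\nm{f}_{C^{2+\eps}(\{|x-x_0|<2\})}+\nm{u}_{L^2(R)}.
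\end{equation}

\begin{lemm}\label{lem:holder}
\emph{(i)} We have
\[
\nm{\nabla_{x,y}\phi}_{L^\infty(\omega)}\les1,\qquad\nm{\nabla_{x,y}^2\phi}_{L^\infty(\omega)}\les\cB,\qquad\nm{\phi}_{C^{3/2}(\omega)}\les M.
\]
Moreover, $\nabla^2_{x,y}\phi$ is uniformly continuous on $\omega$ when $\cB<\infty$.

\emph{(ii)} The harmonic extension $u$ of $f\in H^{1/2}\cap C^{1/2}$ is uniformly continuous on $\omega$, and
\[
|\nabla_{x,y}u(x,\eta(x)-\lambda)|\les\lambda^{-1/2}\nm{f}_{C^{1/2}}\qquad(0<\lambda\le h/2).
\]
\end{lemm}

\begin{proof}
Let $u_k$ be the harmonic extension of the dyadic block $\Delta_kf$, so that $u=\sum u_k$. The maximum principle and \eqref{schauder} give the cases $\alpha=0$ and $\alpha=2+\eps$ of
\begin{equation}\label{dyadic}
\nm{u_k}_{C^\alpha(\omega)}\les2^{k\alpha}\nm{\Delta_kf}_{L^\infty},\qquad0\le\alpha\le2+\eps .
\end{equation}
The other cases follow by interpolation. By the interior gradient estimate, at depth $\lambda$ we therefore have $|\nabla_{x,y}u_k|\les\min(2^k,\lambda^{-1})\nm{\Delta_kf}_{L^\infty}$. Summing in $k$ proves (ii).

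For (i), take $f=\psi$ and sum \eqref{dyadic} with $\alpha=1,2,\frac32$. The sums converge uniformly, which gives the continuity statement. Only the term $k=0$ needs care in the first two bounds, because $\cA$ and $\cB$ do not control $\nm\psi_{L^\infty}$. The maximum principle gives $|\phi-u_0|\le\nm{\psi-\Delta_0\psi}_{L^\infty}\les1$. Poincar\'e's inequality on vertical segments gives
\[
\nm{\phi-\psi(x_0)}_{L^2(R)}\les\nm{\nabla\psi}_{L^\infty}+\nm{\partial_y\phi}_{L^2(R)}\les1 .
\]
Applying \eqref{schauder} to $u_0-\psi(x_0)$, we get $\nm{\nabla_{x,y}u_0}_{C^{1+\eps}(\omega)}\les1$.
\end{proof}

In particular,
\begin{equation}\label{VBhol}
\nm{(V,B,\partial_t\eta)}_{L^\infty}\les1,\qquad\nm{(V,B,\partial_t\eta)}_{C^1}+\nm{\beta}_{C^{1/2}}\les\cB .
\end{equation}

\subsection{Construction of the operators $\cG$ and $\cL$}\label{sec:G}
Let $S=\R^d\times(-1,0)$, with variables $(x,z)$ and gradient $\partial=\nabla_{x,z}$. For $\mu\in\R$ define
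\[
X^\mu=\{u:\ u\in L^2_zH^{\mu+1},\ \partial_zu\in L^2_zH^\mu\}=\ip{D_x}^{-\mu}H^1(S).
\]
The traces $u|_0$ and $u|_{-1}$ belong to $H^{\mu+1/2}$, and $f\mapsto e^{z\ip{D}}f$ is a bounded right inverse of the first. Let $X^\mu_0$ be the subspace where $u|_0=0$.

Fix $\chi\in C_c^\infty(\R^d)$ with integral $1$, and put
\[
\zeta(x,z)=\int\eta(x+\delta zx')\chi(x')\,dx',\qquad\rho=\zeta+\frac h2z .
\]
We choose $\delta\in(0,1)$, depending only on $\cA,h,d$, so that $|\partial_z\zeta|\le h/8$. Then $(x,z)\mapsto(x,\rho)$ is a bi-Lipschitz map of $S$ into $\omega$. It sends $\{z=0\}$ onto $\Sigma_t$, and $\{z=-1\}$ to a depth between $3h/8$ and $5h/8$. Differentiation under the integral and Plancherel's theorem give
\begin{equation}\label{zeta}
\nm{\partial\zeta}_{L^\infty_zC^\alpha}\les\nm{\nabla\eta}_{C^\alpha}\quad(\alpha\ge0),\qquad\nm{\zeta}_{X^s}\les\nm{\eta}_{H^{s+1/2}}.
\end{equation}
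Define
\[
\varphi=\phi(x,\rho),\qquad v=(w,b)=(\nabla\phi,\partial_y\phi)(x,\rho),\qquad
J=\begin{pmatrix}\mathrm{Id}&\nabla\rho\\0&\partial_z\rho\end{pmatrix},\qquad A=\partial_z\rho\,(JJ^T)^{-1}.
\]
The matrix $A$ is symmetric and uniformly positive, and
\begin{equation}\label{flux}
\partial\varphi=Jv=(w,0)+b\,\partial\rho,\qquad\Phi:=A\partial\varphi=AJv=(w\,\partial_z\rho,\ b-w\cdot\nabla\rho).
\end{equation}
Harmonicity of $\phi$ means that the flux $\Phi$ is divergence free in $S$. Its last component satisfies $\Phi_{d+1}|_0=G(\eta)\psi$. From Lemma \ref{lem:holder} and \eqref{zeta},
\begin{equation}\label{coef}
\nm{v}_{L^\infty(S)}+\nm{(A,J)}_{L^\infty_zC^1}\les1,\qquad\nm{\partial v}_{L^\infty(S)}+\nm{(A,J)}_{L^\infty_zC^{3/2}}\les\cB .
\end{equation}
At $z=-1$, both $\zeta$ and $\partial_z\zeta$ are convolutions of $\eta$ with test functions. There, too, each derivative of $\phi$ is bounded by a local $L^2$ norm of $\phi$, by the interior estimates for harmonic functions. Hence \eqref{var} and the chain rule give
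\begin{equation}\label{bottom}
\nm{(\zeta,\varphi,\Phi)|_{-1}}_{H^\mu}\les M\qquad\text{for every }\mu .
\end{equation}

Let $p$ be the Jacobian matrix of $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$ at $\xi=\nabla\eta$. It is symmetric and uniformly positive, and $\nm{p}_{C^1}\les1$. Paraproducts always act in $x$. By \eqref{pos} we can fix the integer $n$ in their definition, depending only on $\cA,h,d$, so that $T_A$ and $T_p$ are uniformly positive on $L^2$. Set
\[
\cL=1-\dive T_p\nabla,\qquad\fa(u,\theta)=\int_ST_A\partial u\cdot\partial\theta\,dx\,dz+\ip{u|_{-1},\theta|_{-1}}.
\]
The operator $\cL$ and the form $\fa$ are symmetric. They are coercive on $H^1(\R^d)$ and $H^1(S)$ respectively, the boundary term in $\fa$ supplying the $L^2$ norm. By \eqref{P1}, $\fa$ is bounded on $X^\mu\times X^{-\mu}$ for every $\mu$.

\begin{lemm}\label{lem:iso}
For every $\mu\in\R$, the form $\fa$ induces isomorphisms $X^\mu\to(X^{-\mu})'$ and $X_0^\mu\to(X_0^{-\mu})'$, and $\cL:H^{\mu+1}\to H^{\mu-1}$ is an isomorphism. The inverses have norm $\les1$ and agree for different values of $\mu$.
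\end{lemm}

\begin{proof}
The three cases have the same proof, so we treat the first. For $\mu=0$ this is the Lax-Milgram lemma. Suppose the claim holds for an integer $\mu\ge0$, and let $\fa(u,\cdot)=\ell\in(X^{-\mu-1})'$ with $u\in X^\mu$. Let $D'$ be a difference quotient in $x$, and let $u'$ be the corresponding translate of $u$. Then
\[
\fa(D'u,\theta)=(D'\ell)(\theta)-\int_ST_{D'A}\partial u'\cdot\partial\theta .
\]
As $\nm{D'A}_{L^\infty}\les1$, the right-hand side is uniformly bounded in $(X^{-\mu})'$. So $\nabla u\in X^\mu$, and the claim holds for $\mu+1$. Negative integers follow by transposition, and real $\mu$ by interpolation.
\end{proof}

By Lemma \ref{lem:iso}, each $f\in H^{\mu+1/2}$ has a unique extension $Ef\in X^\mu$ such that $Ef|_0=f$ and $\fa(Ef,\cdot)$ vanishes on $X_0^{-\mu}$. We define $\cG f\in H^{\mu-1/2}$ by
\begin{equation}\label{defG}
\ip{\cG f,\theta|_0}=\fa(Ef,\theta)\qquad(\theta\in X^{-\mu}).
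\end{equation}
Thus $\cG$ is symmetric and of order $1$, and $\ip{\cG f,f}\approx\nm f^2_{H^{1/2}}$. It has an inverse of order $-1$: given $q$, solve $\fa(u,\theta)=\ip{q,\theta|_0}$ and take $\cG^{-1}q=u|_0$. The norms of $E$ and $\cG^{\pm1}$ are $\les1$.

\begin{lemm}\label{lem:compare}
Let $u\in H^1(S)$, $f=u|_0$, $q\in H^{-1/2}$, $\mu\ge0$ and $\ell\in(X^{-\mu})'$. Suppose that $\fa(u,\theta)=\ip{q,\theta|_0}+\ell(\theta)$ for all $\theta\in H^1(S)$. Then
\[
\nm{u-Ef}_{X^\mu}+\nm{q-\cG f}_{H^{\mu-1/2}}\les\nm{\ell}_{(X^{-\mu})'}.
\]
\end{lemm}

\begin{proof}
We have $\fa(u-Ef,\theta)=\ip{q-\cG f,\theta|_0}+\ell(\theta)$. Taking $\theta\in X^0_0$ and applying Lemma \ref{lem:iso} bounds $u-Ef$. Taking $\theta=e^{z\ip D}f'$ with $f'$ arbitrary then bounds $q-\cG f$.
\end{proof}

\subsection{Sobolev estimates}
\begin{prop}\label{prop:sob}
We have $\nm{v}_{L^2_zH^{s-1/2}}+\nm{(G(\eta)\psi,V,B)}_{H^{s-1}}\les M$.
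\end{prop}

\begin{proof}
Green's formula for $\Phi$ gives $\fa(\varphi,\theta)=\ip{G(\eta)\psi,\theta|_0}+\ell(\theta)$, where
\[
\ell(\theta)=\int_S(T_A-A)\partial\varphi\cdot\partial\theta+\ip{(\varphi-\Phi_{d+1})|_{-1},\theta|_{-1}}.
\]
The matrix $A$ is a smooth function of $\partial\zeta$. By \eqref{moser} and \eqref{zeta}, it differs from a constant matrix by $O(M)$ in $L^2_zH^s$. Since $\nm{\partial\varphi}_{L^\infty}\les1$, \eqref{P2} and \eqref{bottom} yield $\nm\ell_{(X^{-s})'}\les M$. Now $E\psi\in X^{s-1/2}$ and $\cG\psi\in H^{s-1}$, so Lemma \ref{lem:compare} gives
\[
\nm{\varphi}_{X^{s-1/2}}+\nm{G(\eta)\psi}_{H^{s-1}}\les M.
\]
Finally, apply \eqref{moser} to $v=J^{-1}\partial\varphi$ and to \eqref{BV}. All the factors there are $\les1$ in $L^\infty$.
\end{proof}

Together with \eqref{bern}, this shows that
\begin{equation}\label{dt}
\nm{\partial_t\eta}_{H^{s-1}}+\nm{(\partial_t\psi,\beta)}_{H^{s-3/2}}\les M .
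\end{equation}

\subsection{Time derivatives}
Introduce the skew-symmetric transport operator
\[
\cV=\tfrac12(T_V\cdot\nabla+\dive T_V)=T_V\cdot\nabla+\tfrac12T_{\dive V}.
\]
For a time-dependent operator $Q$, put $\dot Q=\partial_tQ+[\cV,Q]$. This operation obeys the Leibniz rule.

\begin{lemm}\label{lem:dot}
As operators of order $1$ and $2$ respectively, $\cG$ and $\cL$ are of class $W^{1,1}$ in time. The operators $\dot\cG$ and $\dot\cL$ have order $1$ and $2$, with norms $\les\cB$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:holder}, $\nabla\partial_t\eta$ is uniformly continuous for a.e.\ $t$. So $\partial_t\eta$ is the limit in $C^1$ of its mollifications, and by \eqref{VBhol} it is Bochner integrable with values in $C^1$. Hence $A,p\in W^{1,1}(I;L^\infty)$, with $\nm{(\partial_tA,\partial_tp)}_{L^\infty}\les\cB$. The first assertion follows, since products and inverses preserve the class $W^{1,1}$.

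For an entry $a$ of $A$ or $p$ we have
\begin{align*}
\dot T_a&=T_{\partial_ta}+T_V\cdot T_{\nabla a}+[T_V,T_a]\cdot\nabla+\tfrac12[T_{\dive V},T_a],\\
[\cV,\partial_{x_i}]&=-T_{\partial_{x_i}V}\cdot\nabla+\tfrac12[T_{\dive V},\partial_{x_i}],\qquad[\cV,\partial_z]=0 .
\end{align*}
By \eqref{P1}, and \eqref{P4} with $\alpha=1$, the operator $\dot T_a$ has order $0$ and $[\cV,\partial]$ has order $1$ in $x$. Both have norm $\les\cB$. The Leibniz rule settles the case of $\cL$.

For $\cG$, take $f,q\in H^\infty$ and put $u=Ef$, $\theta=Eq$. The functions $\partial_tu$ and $\partial_t\theta$ vanish at $z=0$, while $\cV u$ and $\cV\theta$ have traces $\cV f$ and $\cV q$. Using \eqref{defG} and the skew-symmetry of $\cV$, we find
\begin{align*}
\ip{\dot\cG f,q}&=(\partial_t\fa)(u,\theta)-\fa(\cV u,\theta)-\fa(u,\cV\theta)\\
&=\int_S\Big(\dot T_A\partial u\cdot\partial\theta+T_A[\cV,\partial]u\cdot\partial\theta+T_A\partial u\cdot[\cV,\partial]\theta\Big).
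\end{align*}
For every $\mu$, this is $\les\cB\nm u_{X^\mu}\nm\theta_{X^{-\mu}}\les\cB\nm f_{H^{\mu+1/2}}\nm q_{H^{1/2-\mu}}$.
\end{proof}

We shall also need to differentiate the good unknown in time. To avoid estimating $\partial_tB$ in a negative H\"older space, we evaluate the vertical velocity slightly below the surface:
\[
B_k(t,x)=\partial_y\phi\big(t,x,\eta(t,x)-2^{-k}h\big),\qquad k\ge3 .
\]

\begin{lemm}\label{lem:Bk}
Each $B_k$ is Lipschitz in time with values in $L^\infty$, and
\[
\nm{B_k}_{L^\infty}\les1,\qquad\nm{B_k-B}_{L^\infty}\les2^{-k}\cB,\qquad\nm{\partial_tB_k}_{L^\infty}\les2^{k/2}\cB .
\]
\end{lemm}

\begin{proof}
The first two bounds follow from Lemma \ref{lem:holder}(i). By \eqref{dt} and Sobolev's embedding, $(\eta,\psi)$ is Lipschitz and a.e.\ differentiable in time with values in $L^\infty$.

Let $t'=t+\tau$ be close to $t$. The domain $\Omega'=\Omega_t\cap\Omega_{t'}$ has top boundary $y=\underline\eta:=\min(\eta(t),\eta(t'))$. Functions on $\Omega'$ that vanish on this boundary extend by zero. Hence harmonic extensions in $\Omega_t$ or $\Omega_{t'}$ are still minimizers in $\Omega'$, and their linear combinations obey the maximum principle there. On $y=\underline\eta$,
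\begin{equation}\label{diff}
\phi(t')-\phi(t)=\psi(t')-\psi(t)-\int_{\underline\eta}^{\eta(t')}\partial_y\phi(t')\,dy+\int_{\underline\eta}^{\eta(t)}\partial_y\phi(t)\,dy .
\end{equation}
This is $O(\tau)$, so $\phi(t')-\phi(t)=O(\tau)$ uniformly in $\Omega'$. Interpolating with the uniform $C^{3/2}$ bound of Lemma \ref{lem:holder}, we see that both integrands in \eqref{diff} equal $B(t,x)+o(1)$, uniformly in $x$. For a.e.\ $t$, the right-hand side of \eqref{diff} is therefore $\tau\beta(t)+o(\tau)$.

Let $\Theta$ be the harmonic extension of $\beta(t)$, which lies in $H^{1/2}\cap C^{1/2}$ by \eqref{dt} and \eqref{VBhol}. Since $\Theta$ is uniformly continuous on $\omega$, a second use of the maximum principle gives
\[
\phi(t')-\phi(t)-\tau\Theta=o(\tau)\quad\text{uniformly in }\Omega'.
\]
By interior estimates, the $O(\tau)$ and $o(\tau)$ bounds can be differentiated in $y$ at depth $2^{-k}h$. So $B_k$ is Lipschitz, and $\partial_tB_k$ is the value of $\partial_y\Theta+\partial_t\eta\,\partial_y^2\phi$ at that depth. Lemma \ref{lem:holder} and \eqref{VBhol} bound this by $2^{k/2}\cB$.
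\end{proof}

\section{Paralinearization of the system}\label{sec:para}

\subsection{Paralinearization of the Dirichlet-Neumann operator}
\begin{prop}\label{prop:DN}
With $U_0=\psi-T_B\eta$, we have
\[
\nm{G(\eta)\psi-\cG U_0+\dive(T_V\eta)}_{H^{s+1/2}}\les\cB M .
\]
\end{prop}

\begin{proof}
Write $F\sim F'$ if $\nm{F-F'}_{L^2_zH^{s+1}}\les\cB M$. For every component $c$ of $v$ and every derivative $\partial_i$ in $x$ or $z$,
\begin{equation}\label{key}
c\,\partial_i\rho\sim T_{\partial_i\rho}c+\partial_i(T_c\zeta).
\end{equation}
Indeed, $\partial_i\rho-\partial_i\zeta$ is constant, so the difference of the two sides is
\[
\big(c\,\partial_i\zeta-T_c\partial_i\zeta-T_{\partial_i\zeta}c\big)-T_{\partial_ic}\zeta .
\]
Both terms are $\sim0$, by \eqref{P3}, \eqref{P1}, \eqref{zeta} and \eqref{coef}.

Apply \eqref{key} to the two formulas in \eqref{flux}. With
\[
u=\varphi-T_b\zeta,\qquad Y=T_w\zeta,\qquad\Psi=\Phi-(\partial_zY,\,-\dive Y),
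\]
we obtain $\partial u\sim T_Jv$ and $\Psi\sim T_{AJ}v$. By Proposition \ref{prop:sob}, \eqref{coef}, and \eqref{P4} with $\alpha=\frac32$, we have $T_AT_Jv\sim T_{AJ}v$. Hence
\[
T_A\partial u\sim\Psi .
\]
The field $(\partial_zY,-\dive Y)$ is divergence free, and therefore so is $\Psi$. Moreover,
\[
u|_0=U_0,\qquad\Psi_{d+1}|_0=G(\eta)\psi+\dive(T_V\eta).
\]
Green's formula for $\Psi$ gives $\fa(u,\theta)=\ip{\Psi_{d+1}|_0,\theta|_0}+\ell(\theta)$, with
\[
\ell(\theta)=\int_S(T_A\partial u-\Psi)\cdot\partial\theta+\ip{(u-\Psi_{d+1})|_{-1},\theta|_{-1}}.
\]
By \eqref{bottom} and \eqref{P1}, $(u-\Psi_{d+1})|_{-1}$ is $O(M)$ in every $H^\mu$. Thus $\nm\ell_{(X^{-s-1})'}\les\cB M$, and Lemma \ref{lem:compare} with $\mu=s+1$ concludes the proof.
\end{proof}

\subsection{Paralinearization of the full system}
Define
\[
P=\sum_{k\ge3}(S_{k-3}B_k)\Delta_k,\qquad U=\psi-P\eta .
\]
The $k$th term of $P$ has its output at frequencies $|\xi|\approx2^k$. Lemma \ref{lem:Bk} and \eqref{Tdiff} therefore show that:
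\begin{itemize}
\item $P$ has order $0$, with norm $\les1$;
\item $P-T_B$ has order $-1$, with norm $\les\cB$;
\item $\partial_tP$, computed term by term, has order $\frac12$, with norm $\les\cB$.
\end{itemize}

\begin{prop}\label{prop:system}
The pair $Z=(\eta,U)$ belongs to $W^{1,1}(I;\cH^{1/2})$, satisfies $\nm Z_{\cH^s}\approx M$, and solves
\begin{equation}\label{system}
\partial_tZ=(\cD-\cV)Z+F,\qquad\cD=\begin{pmatrix}0&\cG\\-\cL&0\end{pmatrix},\qquad\nm F_{\cH^s}\les\cB M .
\end{equation}
\end{prop}

\begin{proof}
The first two claims follow from \eqref{dt} and the properties of $P$, since $s>2$. These properties also give
\begin{equation}\label{UU}
\nm{U-U_0}_{H^{s+3/2}}+\nm{\partial_tU-(\partial_t\psi-T_B\partial_t\eta)}_{H^s}\les\cB M .
\end{equation}
The operators $\cV$, $T_V\cdot\nabla$ and $\dive T_V$ differ by operators of order $0$ and norm $\les\cB$. So the first equation of \eqref{system} follows from Proposition \ref{prop:DN} and \eqref{UU}.

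For the second, write $\equiv$ for equality up to $O(\cB M)$ in $H^s$. Applying \eqref{P5} to $\nabla\eta\in H^{s-1/2}\cap C^{3/2}$ gives $g\eta+H(\eta)\equiv\cL\eta$. By \eqref{VBhol} and Proposition \ref{prop:sob}, the functions $V,B,\partial_t\eta$ are $O(\cB)$ in $C^1$ and $O(M)$ in $H^{s-1}$. Hence \eqref{P3} gives
\[
B\partial_t\eta\equiv T_B\partial_t\eta+T_{\partial_t\eta}B,\qquad\tfrac12(|V|^2+B^2)\equiv T_V\cdot V+T_BB .
\]
Insert these in \eqref{bern} and use $B-\partial_t\eta=V\cdot\nabla\eta$:
\[
\partial_t\psi-T_B\partial_t\eta+T_V\cdot V+T_{V\cdot\nabla\eta}B+\cL\eta\equiv0 .
\]
By \eqref{P4} with $\alpha=1$, we have $T_{V\cdot\nabla\eta}B\equiv T_V\cdot T_{\nabla\eta}B$. By \eqref{BV} and \eqref{P3},
\[
V+T_{\nabla\eta}B\equiv\nabla\psi-T_B\nabla\eta\equiv\nabla U_0 .
\]
With \eqref{UU}, this yields $\partial_tU+\cV U+\cL\eta\equiv0$.
\end{proof}

\section{A priori estimates and the blow-up criterion}\label{sec:energy}

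\subsection{The tame energy estimate}\label{sec:lin}
\begin{prop}\label{prop:tame}
There is a constant $C$, depending only on $d,s,\eps,h,g$ and in a nondecreasing way on $\cA$, such that
\[
M(t)\le CM(0)\exp\Big(C\int_0^t\cB(t')\,dt'\Big)\qquad(t\in I).
\]
\end{prop}

\begin{proof}
{\bf Step 1. Energies of integer order.} For $j\in\mathbf N$, let
\[
\cE_j=\diag\big(\cL(\cG\cL)^j,\ \cG(\cL\cG)^j\big).
\]
Then $\cE_j$ is symmetric and $\cE_j\cD$ is skew-symmetric. For all $\mu$, the operator $\cD$ is an isomorphism from $\cH^\mu$ to $\cH^{\mu-3/2}$. Consequently
\begin{equation}\label{equiv}
\ip{\cE_jW,W}=\ip{\cE_0\cD^jW,\cD^jW}\approx\nm W^2_{\cH^{(1+3j)/2}}.
\end{equation}
By Lemma \ref{lem:dot} and the Leibniz rule, the entries of $\dot\cE_j$ have the same orders as those of $\cE_j$, with norms $\les\cB$. So for $W\in\cH^{2+3j/2}$,
\begin{equation}\label{integer}
\ip{(\partial_t\cE_j)W,W}+2\ip{\cE_jW,(\cD-\cV)W}=\ip{\dot\cE_jW,W}\les\cB\,\ip{\cE_jW,W}.
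\end{equation}

{\bf Step 2. An energy of order $s$.} Write $s=(1+3m\vartheta)/2$ with $m\in\mathbf N$ and $0<\vartheta<1$. For $\tau>0$, define
\[
K_\tau(W)=\min_{W=W_0+W_1}\big\{\ip{\cE_0W_0,W_0}+\tau\ip{\cE_mW_1,W_1}\big\},\qquad
\mathcal N(W)^2=\int_0^\infty K_\tau(W)\,\frac{d\tau}{\tau^{1+\vartheta}},
\]
where $W_0\in\cH^{1/2}$ and $W_1\in\cH^{(1+3m)/2}$. Both quantities depend on $t$. Using \eqref{equiv} and minimizing frequency by frequency, we find
\[
K_\tau(W)\approx\nm{\min(1,\tau\ip D^{3m})^{1/2}W}^2_{\cH^{1/2}}.
\]
Since $\int_0^\infty\min(1,\tau\lambda)\tau^{-1-\vartheta}d\tau=c_\vartheta\lambda^\vartheta$, it follows that $\mathcal N(W)\approx\nm W_{\cH^s}$.

{\bf Step 3. Differentiation in time.} Fix $\tau$. Let $Z$ be as in Proposition \ref{prop:system}, and let $Z=Z_0+Z_1$ be its minimizing decomposition. The Euler-Lagrange equation is
\begin{equation}\label{EL}
\cE_0Z_0=\tau\cE_mZ_1 .
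\end{equation}
Both $Z$ and $Z_1$ lie in $\cH^2$, hence so does $Z_0$. Then $Z_1=\tau^{-1}\cE_m^{-1}\cE_0Z_0\in\cH^{2+3m}$. Thus \eqref{integer} applies to $Z_0$ with $j=0$, and to $Z_1$ with $j=m$.

Also, $Z_1=(\cE_0+\tau\cE_m)^{-1}\cE_0Z$ belongs to $W^{1,1}(I;\cH^{(1+3m)/2})$. So we may differentiate $K_\tau(Z)$ in time, and the terms containing $\partial_tZ_1$ cancel by \eqref{EL}:
\[
\frac d{dt}K_\tau(Z)=\ip{(\partial_t\cE_0)Z_0,Z_0}+\tau\ip{(\partial_t\cE_m)Z_1,Z_1}+2\ip{\cE_0Z_0,\partial_tZ}.
\]
Let $F=F_0+F_1$ be the minimizing decomposition of $F$. By \eqref{system} and \eqref{EL},
\[
\ip{\cE_0Z_0,\partial_tZ}=\ip{\cE_0Z_0,(\cD-\cV)Z_0+F_0}+\tau\ip{\cE_mZ_1,(\cD-\cV)Z_1+F_1}.
\]
Now \eqref{integer} and the Cauchy-Schwarz inequality give, uniformly in $\tau$,
\[
\frac d{dt}K_\tau(Z)\le C\cB K_\tau(Z)+2K_\tau(Z)^{1/2}K_\tau(F)^{1/2}.
\]
Integrate in time, and then against $\tau^{-1-\vartheta}d\tau$. Since $\mathcal N(Z)\approx M$ and $\mathcal N(F)\les\cB M$, we obtain
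\[
M(t)^2\les M(0)^2+\int_0^t\cB(t')M(t')^2\,dt' .
\]
As $M$ is bounded, Gr\"onwall's lemma applies.
\end{proof}

\subsection{The a priori estimate}
\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Fix $s'\in(\frac32+\frac d2,s)$ and $0<\eps<\min(\frac12,s'-\frac32-\frac d2)$. Below, $\cF$ denotes nondecreasing functions that may change from line to line. Sobolev's embedding and \eqref{var} give $\cA\le\cF(M_{s',T})\le\cF(M_{s,T})$. Put $W=(\eta,\psi)$. By \eqref{dt},
\[
\nm{W(t)-W(0)}_{\cH^0}\le T\cF(M_{s,T}).
\]
Interpolate between $\cH^0$ and $\cH^s$, with $\nu=1-s'/s$, and use $a^\nu\le1+a$:
\[
\nm{W(t)-W(0)}_{\cH^{s'}}\le C\big(T\cF(M_{s,T})\big)^{\nu}M_{s,T}^{1-\nu}\le C+T\cF(M_{s,T}).
\]
Therefore $\cA\le\cF\big(M_{s,0}+T\cF(M_{s,T})\big)$. Since $r\ge2$ and $T\le1$, we also have $\int_0^T\cB\le1+CN_{r,T}$. Insert these two bounds in Proposition \ref{prop:tame}, and take the largest of the functions $\cF$ that occur.
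\end{proof}

\subsection{The blow-up criterion}
\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Suppose that $T^*<\infty$ and that the displayed quantity is finite for some $\eps$. We may assume $\eps<\frac12$. The energy
\[
\frac12\int_{\Omega_t}|\nabla_{x,y}\phi|^2+\int_{\R^d}\Big(\frac g2\eta^2+\sqrt{1+|\nabla\eta|^2}-1\Big)
\]
is conserved \cite{Za}. So $\cA$ is bounded independently of $T<T^*$, and Proposition \ref{prop:tame} holds with $s=\sigma$ and a single constant on $[0,T^*)$.

Put $L=\log(e+M)$. Split the dyadic sum defining $\nm{\nabla\psi}_{B^1_{\infty,1}}$ at $k\approx CL$. The low frequencies contribute $\les L\nm{\nabla\psi}_{C^1_*}$. The high frequencies contribute $\les1$, by Bernstein's inequality and $\sigma>2+d/2$. Hence
\[
L(t)\le C+C\int_0^t\big(1+\nm\eta_{C_*^{5/2}}+\nm{\nabla\psi}_{C^1_*}\big)L\,dt' .
\]
By Gr\"onwall's lemma, $M$ is bounded on $[0,T^*)$. The distance to the bottom is bounded below, so the local theory extends the solution past $T^*$. This is a contradiction.

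For the second criterion, recall that $\nabla\psi=V+B\nabla\eta$. Multiplication by $\nabla\eta\in C^{1+\eps}$ is bounded on $B^0_{\infty,1}$ and on $C^1_*$. So if the quantity is finite for $(V,B)$, it is finite for $\nabla\psi$.
\end{proof}

\section{Appendix: a symmetric paraproduct}

Let $\kappa$ be smooth and even, with $0\le\kappa\le1$, $\kappa=1$ for $|\xi|\le1$, and $\kappa=0$ for $|\xi|\ge2$. Put $S_j=\kappa(2^{-j}D)$, $\Delta_0=S_0$, and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. The norms of $B^\alpha_{\infty,1}$ and $C^\alpha_*$ are the $\ell^1$ and $\ell^\infty$ norms of the sequence $2^{j\alpha}\nm{\Delta_jf}_{L^\infty}$. For non-integer $\alpha>0$ we have $C_*^\alpha=C^\alpha$.

Bony's paraproduct is
\[
T^0_a=\sum_{k\ge3}(S_{k-3}a)\Delta_k=\sum_{j\ge0}(\Delta_ja)(1-S_{j+2}).
\]
Given an integer $n\ge0$, we use instead
\[
T_a=S_na+\sum_{j>n}(1-S_{j+2})(\Delta_ja)(1-S_{j+2}),
\]
where $S_na$ and $\Delta_ja$ act by multiplication. For matrices, $T_a$ is defined entry by entry. Clearly $T_1=1$, $[\partial_i,T_a]=T_{\partial_ia}$, and $T_a$ is symmetric when $a$ is real and symmetric. Moreover, with a constant independent of $n$,
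\begin{equation}\label{pos}
\nm{T_a-a}_{L^2\to L^2}\le2\sum_{j>n}\nm{\Delta_ja}_{L^\infty}\le C2^{-n}\nm{\nabla a}_{L^\infty}.
\end{equation}
In the remaining estimates the constants may depend on $n$. Inspection of the Fourier supports gives
\[
T_a-T_a^0=\sum_{j\le n}(\Delta_ja)S_{j+2}-\sum_{j>n}S_{j+2}(\Delta_ja)(S_{j+4}-S_{j+2}).
\]
The first sum is finite and involves only bounded frequencies. In the $j$th term of the second, $a$, the input and the output all have frequency $\approx2^j$. Hence, for $\mu\in\R$ and $\alpha\ge0$,
\begin{equation}\label{Tdiff}
\nm{(T_a-T_a^0)f}_{H^{\mu+\alpha}}\les\min\big(\nm a_{C^\alpha}\nm f_{H^\mu},\ \nm a_{H^\mu}\nm f_{C^\alpha}\big).
\end{equation}

The following estimates are classical for $T^0$; see \cite[Chapter 2]{BCD} and \cite[Chapters 5 and 6]{Me}. By \eqref{Tdiff}, each of them holds for $T$ as well. Here $\alpha\in\{1,\frac32\}$, and $F$ is a smooth, possibly vector-valued, function with $F(0)=0$.
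\begin{align}
\nm{T_af}_{H^\mu}&\les\nm a_{L^\infty}\nm f_{H^\mu}&&(\mu\in\R),\label{P1}\\
\nm{af-T_af}_{H^\mu}&\les\nm a_{H^\mu}\nm f_{L^\infty}&&(\mu>0),\label{P2}\\
\nm{af-T_af-T_fa}_{H^{\mu+1}}&\les\nm a_{C^1}\nm f_{H^\mu}&&(\mu>0),\label{P3}\\
\nm{(T_aT_b-T_{ab})f}_{H^{\mu+\alpha}}&\les\big(\nm a_{C^\alpha}\nm b_{L^\infty}+\nm a_{L^\infty}\nm b_{C^\alpha}\big)\nm f_{H^\mu}&&(\mu\in\R),\label{P4}\\
\nm{F(f)-T_{F'(f)}f}_{H^{\mu+3/2}}&\le C(\nm f_{L^\infty})\big(1+\nm f_{C^{3/2}}\big)\nm f_{H^\mu}&&(\mu>0).\label{P5}
\end{align}
We also use Moser's inequality, which contains the tame product rule:
\begin{equation}\label{moser}
\nm{F(f)}_{\mathcal Y}\le C(\nm f_{L^\infty})\nm f_{\mathcal Y},\qquad\mathcal Y=H^\mu\text{ or }C^\mu,\quad\mu>0 .
\end{equation}

\end{document}
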